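# Global stability of Riemann solutions with a strong current sheet for the compressible Navier–Stokes–Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behavior of large solutions of the one-dimensional non-isentropic Navier–Stokes–Maxwell equations when the electromagnetic field has different nonzero limits at the two ends of the line. For a heat conductivity of radiative type, solutions exist globally and converge, in scaled relative energy and at an algebraic rate, to a Riemann solution of ideal magnetohydrodynamics with field inertia. The contact discontinuity, which may reverse the magnetic field, and the rarefaction waves can have any strength. Shocks must be weak, but their admissible strength does not depend on the initial data. The only condition on the dielectric constant is that the waves are slower than light. The proof combines a quantitative frozen-in law with a sharp lower bound for the entropy produced by an advancing front.

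## 1. Introduction and main results

### 1.1. The problem

Consider a conducting gas that moves along the $y$-axis in a transverse magnetic field $b$ and a transverse electric field $E$. It is governed by the Navier–Stokes–Maxwell equations (see [19])

$$
\begin{cases}
\rho_t+(\rho u)_y=0,\\
\rho(u_t+uu_y)+p_y=\mu u_{yy}-Jb,\\
c_v\rho(\theta_t+u\theta_y)+pu_y=(\kappa\theta_y)_y+\mu u_y^2+J^2,\\
\varepsilon E_t-b_y+J=0,\qquad b_t-E_y=0.
\end{cases}\tag{1.1}
$$

Here $J=E+ub$, $p=R\rho\theta$ and $c_v=R/(\gamma-1)$, with constants $\gamma>1$ and $R,\mu,\varepsilon>0$. Let $v=1/\rho$, and define the mass coordinate by $x_y=\rho$, $x_t=-\rho u$, $x(0,0)=0$. Then

$$
\begin{cases}
v_t=u_x,\qquad u_t+p_x=(\mu u_x/v)_x-vJb,\\
c_v\theta_t+pu_x=(\kappa\theta_x/v)_x+\mu u_x^2/v+vJ^2,\\
(\varepsilon vE)_t=(b+\varepsilon uE)_x-vJ,\qquad (vb)_t=J_x .
\end{cases}\tag{1.2}
$$

We assume that $\kappa(v,\theta)$ is smooth and that, for some $\beta\ge2$,

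$$
C^{-1}v\theta^\beta\le\kappa(v,\theta)\le Cv(1+\theta^\beta).\tag{1.3}
$$

This includes Rosseland's radiative law $\kappa=\kappa_0\theta^3/\rho$. It also allows $\kappa$ to be constant on any prescribed compact set of states. For $U=(v,u,\theta,E,b)$ we take initial data with

$$
\inf v_0>0,\quad\inf\theta_0>0,\quad U_{0x}\in L^2,\quad U_0-U_\pm\in L^2(\mathbb R_\pm),\quad E_\pm=-u_\pm b_\pm,\quad \varepsilon u_\pm^2<1.\tag{1.4}
$$

We first review what is known. Fan and Hu [4] studied (1.1) on a bounded interval, and Luo, Yao and Zhu [15] proved the stability of rarefaction waves in the isentropic case. The closest work is that of Yao and Zhu [19]. They treat a weak contact wave combined with weak rarefaction waves, for constant $\kappa$, small perturbations, bounded $\varepsilon$, and $E_\pm=b_\pm=0$. In that setting the limiting pattern is the one of gas dynamics. They leave open the case $E_-\ne E_+$, $b_-\ne b_+$, and all patterns containing shocks.

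More is known without Maxwell's equations. Contact and rarefaction waves were treated by Huang, Li and Matsumura [7], and under large perturbations by Huang and Wang [8]. Kang and Vasseur [10] proved a weighted contraction for large perturbations of weak barotropic shocks. Kang, Vasseur and Wang [11] then obtained the stability of generic weak Riemann solutions of the heat-conducting gas under small perturbations. Large $H^1$ perturbations were recently allowed by Zhang and Zhao [20] for isentropic shocks, and by Guo, Song and Wang [6] for composite waves of the Navier–Stokes–Poisson system. In both papers the wave strength is small in terms of the data. Mei and Yuan [17] have reached shocks of any strength for barotropic flow with power-law viscosity.

Our purpose is to treat both cases left open in [19], with no smallness assumption on the data, the contact wave or the rarefaction waves. We use the relative entropy method of Dafermos [2] and DiPerna [3]. There are three main difficulties.

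First, a magnetized contact layer involves two coupled diffusing quantities, and no stable profile is known at large amplitude. We avoid the profile. Instead we show that magnetic flux and entropy are almost frozen into the gas on the scale $x\sim t$. The constraint on the entropy plays a role similar to the one it has in the inviscid uniqueness theorems [1, 5].

Second, the Maxwell stress has a favorable sign in a rarefaction fan when one works in Eulerian coordinates. In those coordinates, however, gas from the other side of the contact might enter the fan. We therefore give the two gases different multipliers.

Third, we have no pointwise bounds uniform in time, so arbitrarily large waves might reach the shock. We use a weight and a shift, as in [10], but our weight grows exponentially upstream. For this weight the limiting Burgers functional has an exact sum-of-squares form. We also saturate the primitive of the relative entropy, so that only particles which have never met a large wave enter the estimate. The weight is asymptotically the reciprocal of the profile; a bounded reciprocal weight appears in [17].

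**Notations.** The letters $C,c$ denote positive constants, and $\|\cdot\|_\infty$ is the supremum norm in space. Integrals without a stated measure are taken in $x$. For a symmetric matrix $\mathbb D$ we write $\mathbb D[Z]=Z\cdot\mathbb DZ$.

### 1.2. Wave patterns and main results

Put $Q_\lambda(E,b)=\frac12(\varepsilon E^2+b^2)+\varepsilon\lambda Eb$. This form is positive definite exactly when $\varepsilon\lambda^2<1$. Define

$$
m=u-\varepsilon vEb,\quad \mathcal E=c_v\theta+\tfrac12u^2+vQ_0,\quad B=vb,\quad D=\varepsilon vE,
$$

$$
P=p+Q_u,\quad h=b+\varepsilon uE,\quad s=c_v\ln\theta+R\ln v .
$$

The entropy satisfies

$$
s_t=N_x+d,\qquad N=\frac{\kappa\theta_x}{v\theta},\qquad d=\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}+\frac{vJ^2}{\theta}.\tag{1.5}
$$

Dropping the dissipation gives the ideal system

$$
v_t=u_x,\qquad m_t+P_x=0,\qquad \mathcal E_t+(Pu)_x=0,\qquad B_t=0,\qquad J=0.\tag{1.6}
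$$

For $\varepsilon=0$ this is ideal magnetohydrodynamics with a transverse field. We call a state with $J=0$ *subluminal* if

$$
|u|+\sqrt{\gamma R\theta}<\varepsilon^{-1/2}.\tag{1.7}
$$

This condition does not restrict $b$. At such states, (1.6) has two genuinely nonlinear acoustic fields and a double linearly degenerate field (Lemma 2.1).

A *Riemann solution* $U^R(y/t)$ consists of three waves:

- a left-facing rarefaction or Lax shock from $U_-$ to $U^m_-$;
- a contact discontinuity from $U^m_-$ to $U^m_+$;
- a right-facing rarefaction or Lax shock from $U^m_+$ to $U_+$.

Any of these may be absent. The only conditions at the contact are that $u$ and $P$ take common values $u^m,P^m$. Every weak shock has a traveling wave profile $U^S$ (Lemma 2.2). The strength of a shock is the size of its jump.

We measure distances by the relative energy. With $\tilde f=f-\bar f$ and $\Phi(r)=r-1-\ln r$, it is

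$$
\begin{aligned}
\eta(U|\bar U)&=\tilde{\mathcal E}-\bar\theta\tilde s+\bar P\tilde v-\bar u\tilde m-\bar h\tilde B-\bar J\tilde D\\
&=\tfrac12\tilde u^2+c_v\bar\theta\,\Phi(\theta/\bar\theta)+R\bar\theta\,\Phi(v/\bar v)+vQ_{\bar u}(\tilde E,\tilde b).
\end{aligned}\tag{1.8}
$$

Suppose $\varepsilon\bar u^2<1$. Then $\eta$ is comparable to $|\tilde U|^2$ near $\bar U$. Away from $\bar U$ it is comparable to $1+u^2+\theta+v+|\ln\theta|+|\ln v|+v(E^2+b^2)$.

A solution is *strong* if, on each bounded time interval, $v$ and $\theta$ have positive lower bounds, $U-U_0\in L^\infty_tH^1$, and $(u_x,\theta_x)\in L^2_tH^1$. Ahead of a shock we will assume

$$
\int_{\mathbb R_\pm}\mathrm e^{|x|}\,|U_0-U_\pm|^2<\infty .\tag{1.9}
$$

Our first result says that a front cannot advance without producing entropy. The inequality is sharp for the traveling wave.

**Theorem 1.1 (Viscous shock wave).** *Let $\mathcal O$ be a compact set of subluminal states. There is $\delta_0>0$, depending only on $\mathcal O$ and the coefficients, with the following property. Let $U^m,U_+\in\mathcal O$ be joined by a right-facing shock of strength $\delta\le\delta_0$ and Lagrangian speed $\sigma$. Let $U$ be a global strong solution whose data satisfy (1.4), and (1.9) on $\mathbb R_+$. Then for every $T>0$ there is a Lipschitz function $X\ge0$ such that, for $0\le t\le T$,*

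$$
\int_{X(t)}^\infty\Big(\eta(U|U_+)+\eta(U|U_+)^{1/2}\Big)\le C\tag{1.10}
$$

*and*

$$
\begin{aligned}
\int_0^t\!\!\int_0^\infty d\ \ge{}& \sigma(s^m-s_+)t+\frac{\eta(U_+|U^m)}{\theta^m}\big(X(t)-\sigma t\big)\\
&+c\int_0^t\!\!\int_{X-1/\delta}^\infty\eta\big(U|U^S(x-X)\big)-C .
\end{aligned}\tag{1.11}
$$

*The constants do not depend on $T$.*

The second result is the main one.

**Theorem 1.2 (Composite wave).** *Assume (1.3). For all data satisfying (1.4), the system (1.2) has a unique global strong solution.*

*Moreover, for each compact set $\mathcal O$ of subluminal states there is $\delta_0>0$, depending only on $\mathcal O$ and the coefficients, with the following property. Let $U_\pm$ be joined by a Riemann solution $U^R$ with values in $\mathcal O$, whose shocks have strength at most $\delta_0$. Assume (1.9) on each side that carries a shock. Then*

$$
\frac1t\int_{\mathbb R}\rho\,\eta\big(U(y,t)\,|\,U^R(y/t)\big)\,dy\le Ct^{-\varkappa}\quad(t\ge1),\qquad \varkappa=\frac1{13(\beta+1)}.\tag{1.12}
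$$

*If the right-facing wave is a shock of strength $\delta$, then also*

$$
\frac1T\int_0^T\inf_{X\in\mathbb R}\int_{X-1/\delta}^\infty\eta\big(U|U^S(x-X)\big)\,dx\,dt\le CT^{-\varkappa}\quad(T\ge1).\tag{1.13}
$$

*The symmetric statement holds on the left. The constant $C$ depends on the data.*

**Remark 1.** A limit different from $U^R$ would keep the left side of (1.12) away from zero. The contact and rarefaction waves can be arbitrarily strong, and $b_-b_+<0$ is allowed. By Lax's theorem [14], the hypothesis on $U^R$ holds for every pair of sufficiently close subluminal states.

**Remark 2.** The function $U(y/\nu,t/\nu)$ solves the system with viscosity $\nu\mu$, heat conductivity $\nu\kappa$ and resistivity $\nu$. Hence (1.12) also gives the vanishing dissipation limit to $U^R$, with relative energy $O(\nu^\varkappa)$, for initial layers that are not prepared.

**Remark 3.** Some bound on $\varepsilon$ is necessary. The linearization at a state with $b=0$ has a mode with growth rate $(\varepsilon u^2-1)k^2+o(k^2)$ at small wave number $k$. For a pure contact discontinuity, the proof uses only $\varepsilon(u^m)^2<1$.

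**Remark 4.** For constant $\kappa$, the conclusions hold for every global strong solution whose $(v,\theta)$ stays in a compact subset of $(0,\infty)^2$, because $\kappa$ can be modified outside that set. In that case $\delta_0$ may depend on the set. We do not prove such a bound. Nor do we treat strong shocks or convergence in the supremum norm.

Section 2 collects facts about the waves and proves global existence. Theorems 1.1 and 1.2 are proved in Sections 3 and 4.

## 2. Preliminaries

**Lemma 2.1.** *At a subluminal state, the Eulerian characteristic speeds of (1.6) are $u$, counted twice, and the roots $\lambda_-<u<\lambda_+$ of*

$$
\rho(\lambda-u)^2=\gamma p+b^2(1-\varepsilon\lambda^2).\tag{2.1}
$$

*They satisfy $\varepsilon\lambda_\pm^2<1$, and both acoustic fields are genuinely nonlinear. In a rarefaction fan, $s$ and $B$ are constant and $u$ increases with $y/t$. Both $P$ and $(1-\varepsilon u^2)P$ are nondecreasing as one moves away from the contact.*

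*Proof.* Along an acoustic curve, $ds=dB=0$, $du=(\lambda-u)\,d\ln\rho$ and $dP=\rho(\lambda-u)\,dm$. These relations give (2.1). The left side of (2.1) is smaller than the right side at $\lambda=u$. By (1.7), it is larger at $\lambda=\pm\varepsilon^{-1/2}$. This locates the roots.

The quantity $G=\rho(\lambda-u)+\varepsilon b^2\lambda$ is half the $\lambda$-derivative of the difference of the two sides. It therefore has the sign of $\lambda-u$. Differentiation along the curve gives

$$
2G\frac{d\lambda}{d\ln\rho}=\rho(\lambda-u)^2+\gamma^2p+2b^2(1-\varepsilon\lambda^2)>0,\qquad \frac{dP}{du}=G .
$$

It remains to show $|G|\ge2\varepsilon|u|P/(1-\varepsilon u^2)$. Put $n=\sqrt\varepsilon|u|$, so that $\varepsilon p\le\rho(1-n)^2$ and $P=p+\frac12(1-n^2)b^2$. Then

$$
\Big(\frac{2\varepsilon|u|P}{1-n^2}\Big)^2\le\varepsilon\Big(\frac p{1-n}+nb^2\Big)^2\le\rho p+2n(1-n)\rho b^2+\varepsilon b^4 .
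$$

This is at most $G^2=\gamma p(\rho+\varepsilon b^2)+(1-n^2)\rho b^2+\varepsilon b^4$. ∎

Next we write (1.2) as $W_t+F_x=S$, where $F=f+F_{\rm v}$ and

$$
W=(v,m,\mathcal E,B,D),\qquad f=(-u,\ P,\ Pu-Jh,\ -J,\ -h),\qquad S=-vJ\,\mathbf e_5,
$$

$$
F_{\rm v}=-v^{-1}(0,\ \mu u_x,\ \mu uu_x+\kappa\theta_x,\ 0,\ 0).
$$

The entropy variables are $z=-\nabla_Ws=\theta^{-1}(-P,u,-1,h,J)$. By (1.8), they are coordinates near a subluminal state $U_+$. Put $Z=(z_2,z_3)$. The two nonzero components of $F_{\rm v}$ equal $-\mathbb D(v,Z)Z_x$, where $\mathbb D$ is symmetric and positive definite. Also $z\cdot F_{\rm v}=N$ and $z\cdot df=0$. Consequently

$$
g:=f-\sigma W=\nabla_z\varphi,\qquad \varphi=z\cdot g-\sigma s .
$$

Let $\varphi_+''$ be the Hessian of $\varphi$ at $z_+$ for $\sigma=\sigma_0:=\rho_+(\lambda_+(U_+)-u_+)$. On $\{z_5=0\}$ it is the symmetric form of (1.6) in the frame of the largest speed. It is therefore negative semidefinite there, with kernel spanned by one vector $r$. The $Z$-part $r_Z$ of $r$ is nonzero, and so is $r_v=dv(r)$.

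By genuine nonlinearity, we may normalize $\varphi_+'''(r,r,r)=1$. Define constants by

$$
c_0=\partial_zW[r]>0,\quad \varphi_+''r=-c_1\mathbf e_5,\quad c_2=v_+\theta_+,\quad \nu=\mathbb D_+[r_Z]+c_1^2/c_2 .
$$

Fix a linear form $\ell$ with $\ell(r_Z)=1$. From now on, $\delta$ denotes $c_0(\sigma-\sigma_0)$, which is comparable to the strength.

**Lemma 2.2.** *For small $\delta>0$, the shock has a profile $\bar U=U^S(\xi)$. The function $\bar w=\ell(\bar Z-Z_+)$ satisfies*

$$
\nu\bar w'=\tfrac12\bar w(\bar w-w^m)(1+O(\delta)),\qquad w^m=2\delta+O(\delta^2),\qquad \bar w(0)=w^m/2 .
$$

*Moreover, $\bar z'=\bar w'(r+O(\delta))$ and $|\bar z_5|+|\bar z''|\le C|\bar w'|$.*

*Proof.* We use the center manifold reduction of [16]. Along a traveling wave, $\lambda=u+\sigma v$ and $E+\lambda b$ are constant. The fifth equation becomes $(1-\varepsilon\lambda^2)b'=vJ$. We thus obtain a regular system of ordinary differential equations for $(u,\theta,b)$.

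With $L=1-\varepsilon\lambda^2>0$, its linearization at $U_+$ is

$$
\operatorname{diag}\Big(\frac\mu v,\frac\kappa{v\theta},\frac{L^2}v\Big)\begin{pmatrix}\tilde u\\ \tilde\theta\\ \tilde b\end{pmatrix}'
=\begin{pmatrix}\frac p{\sigma v}-\sigma&\frac Rv&Lb\\ \frac Rv&-\frac{\sigma c_v}\theta&0\\ Lb&0&-L\sigma v\end{pmatrix}\begin{pmatrix}\tilde u\\ \tilde\theta\\ \tilde b\end{pmatrix}.
$$

By symmetry, the eigenvalues are real and semisimple. At $\sigma=\sigma_0$ the kernel corresponds to $r$. The center manifold is therefore a curve with tangent $r+O(\delta)$, and it contains both rest points.

On this curve the fifth equation gives $c_2\bar z_5=(c_1+O(\delta))\bar w'$. Multiplying the four integrated conservation laws by $r$ gives

$$
(\mathbb D_+[r_Z]+O(\delta))\bar w'=-c_1\bar z_5-\delta\bar w+\tfrac12\bar w^2+O(\delta^3).
$$

This identifies the quadratic part of the smooth reduced equation, and the assertions follow. ∎

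The next lemma concerns the limit $\delta\to0$. Let $a=1+\mathrm e^\zeta$ and $\bar{\mathsf u}=2/a$. For functions with $\int(a\mathsf w_\zeta^2+\mathrm e^\zeta\mathsf w^2)\,d\zeta<\infty$, set

$$
\mathcal B_0(\mathsf w)=\int\big(\mathrm e^\zeta\bar{\mathsf u}\mathsf w^2+\tfrac13\mathrm e^\zeta\mathsf w^3-a\mathsf w_\zeta^2\big)d\zeta,\qquad Y_0(\mathsf w)=-\int\mathrm e^\zeta\big(\bar{\mathsf u}\mathsf w+\tfrac12\mathsf w^2\big)d\zeta .
$$

**Lemma 2.3.** *Let $\mathsf w\neq0$.*

(i) *If $Y_0(\mathsf w)\ge0$, then $\mathcal B_0(\mathsf w)<\frac12Y_0(\mathsf w)$.*

(ii) *If $\int\mathrm e^\zeta\bar{\mathsf u}\mathsf w\,d\zeta=0$, then $\int(\mathrm e^\zeta\bar{\mathsf u}\mathsf w^2-a\mathsf w_\zeta^2)\,d\zeta<0$.*

*Proof.* Put $\mathsf u=\bar{\mathsf u}+\mathsf w$ and $L(\zeta)=\int_{-\infty}^\zeta\mathrm e^{\zeta'}\mathsf u^2d\zeta'$. Since $\bar{\mathsf u}_\zeta=-\frac12\mathrm e^\zeta\bar{\mathsf u}^2$, expansion gives

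$$
Y_0=2-\tfrac12L_\infty,\qquad \mathcal B_0=\tfrac23+\int\big(\tfrac13\mathrm e^\zeta\mathsf u^3-a\mathsf u_\zeta^2\big)d\zeta .
$$

Integration by parts gives

$$
\begin{aligned}
S_1&:=\int\big(\mathsf u_\zeta+\tfrac12\mathrm e^\zeta\mathsf u^2\big)^2d\zeta=\int\big(\mathsf u_\zeta^2-\tfrac13\mathrm e^\zeta\mathsf u^3+\tfrac14\mathrm e^{2\zeta}\mathsf u^4\big)d\zeta,\\
S_2&:=\int\mathrm e^\zeta\big(\mathsf u_\zeta+\tfrac14L\mathsf u\big)^2d\zeta=\int\big(\mathrm e^\zeta\mathsf u_\zeta^2-\tfrac14\mathrm e^{2\zeta}\mathsf u^4\big)d\zeta-\frac{L_\infty^2}8+\frac{L_\infty^3}{48}.
\end{aligned}
$$

Adding these, we obtain

$$
\mathcal B_0=-S_1-S_2+\frac{L_\infty+2}{12}\,Y_0^2 .\tag{2.2}
$$

If $Y_0\ge0$, the last term is at most $\frac38Y_0$. If $Y_0=S_1=0$, then $1/\mathsf u=\frac12\mathrm e^\zeta+\text{const}$, and $L_\infty=4$ forces $\mathsf u=\bar{\mathsf u}$. This proves (i).

For (ii), apply (2.2) to $\varrho\mathsf w$, divide by $\varrho^2$, and let $\varrho\to0$. The quadratic form is then at most $-\int(\mathsf w_\zeta+\mathrm e^\zeta\bar{\mathsf u}\mathsf w)^2d\zeta$. This integral vanishes only for multiples of $\bar{\mathsf u}^2$, and the constraint excludes the nonzero ones. ∎

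We turn to rough bounds for large solutions. Write $\mathcal D(t)=\int d$.

**Lemma 2.4.** *For all large $T$, and for $t\le T$ within the life span of a strong solution,*

$$
\sum_\pm\int_{\mathbb R_\pm}\eta(U|U_\pm)+\int_0^t\mathcal D\,d\tau\le CT,\qquad \int_0^t\|\theta\|_\infty^{\beta+1}d\tau\le CT^2 .\tag{2.3}
$$

*For each $L$, the bound $|y|\le LT$ implies $|x|\le C_LT$, and conversely.*

*Proof.* Choose $\bar u,\bar b,\bar p$ as smooth functions of $y/T$, and $\bar\theta$ as a smooth function of $x/T$. Let each pass monotonically between its far-field values on $[-1,1]$. Put $\bar v=R\bar\theta/\bar p$, $\bar E=-\bar u\bar b$ and $\mathcal F_0=\int\eta(U|\bar U)$. By (1.8),

$$
\rho\eta=\rho\mathcal E-\bar u\rho m-\bar hb+\bar P+\rho\big(\tfrac12\bar u^2-R\bar\theta\ln\bar p-\bar\theta s+\psi(\bar\theta)\big)
$$

for a smooth function $\psi$. The Eulerian fluxes of $\rho$, $\rho m$ and $b$ are $\rho u$, $\rho u^2+p+Q_0-\mu u_y$ and $-E$. Apart from $\mu u_y$, they are $O(1+\rho\eta)$. Therefore

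$$
\dot{\mathcal F}_0+c\mathcal D\le C+\frac CT\Big(\mathcal F_0+\int_{|y|\le T}|u_y|\,dy+\int_{|x|\le T}|N|\Big)\le \frac c2\mathcal D+C+\frac CT\big(\mathcal F_0+\|\theta\|_\infty^\beta\big).
$$

By (1.3), $|(\theta^{(\beta+1)/2})_x|\le C\sqrt{\theta d}$. Integration over the set where $\theta$ is large gives $\|\theta\|_\infty^{\beta+1}\le C(1+\mathcal F_0\mathcal D)$.

As long as $\mathcal F_0\le KT$, the last term in the differential inequality is thus at most $CKT^{-1/(\beta+1)}(1+\mathcal D)$. Since $\mathcal F_0(0)\le CT$, Gronwall's lemma closes this bootstrap when first $K$ and then $T$ are large.

The mass in $|y|\le LT$ and the length occupied by $|x|\le LT$ are now $O(T)$. Averaging $x_t=-\rho u$ over $|y|\le T$ gives a point of that interval where $|x|\le CT$. This proves the last assertion. We may then replace $\bar U$ by $U_\pm$ at a cost $O(T)$. ∎

**Lemma 2.5.** *Under (1.3) and (1.4), there is a unique global strong solution. If (1.9) holds on $\mathbb R_+$, then $\int\mathrm e^x\eta(U|U_+)+\int_0^t\!\int\mathrm e^xd$ is locally bounded in $t$.*

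*Proof.* Local existence and uniqueness follow from the usual iteration, with Maxwell's equations solved along light rays. We bound the $H^1$ norm, $1/v$ and $1/\theta$ on a finite time interval. In this proof, constants may depend on that interval.

By (2.3), $\int_0^t\!\int_n^{n+1}v|Jb|\le C$ uniformly in $n$. Following [12], integrate the momentum equation over $[n,x]\times[0,t]$. For $x\in[n,n+1]$ this gives

$$
v=\mathcal Y_n(t)\,\mathcal A(x,t)\Big(v_0+\frac R\mu\int_0^t\frac{\theta}{\mathcal Y_n\mathcal A}\,d\tau\Big),\qquad C^{-1}\le\mathcal A\le C .
$$

The integrals of $v$ and $\theta$ over $[n,n+1]$ lie between positive constants. Hence $\mathcal Y_n^{-1}$ is comparable to $1+\int_0^t\mathcal Y_n^{-1}d\tau$. It follows that $\mathcal Y_n$, and then $v$, lie between positive constants.

Since $\mu u_x^2/v-pu_x\ge-C\theta^2$, the maximum principle bounds $\theta$ from below. As $\beta\ge2$, we get $\theta_x\in L^2_tL^2$.

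Next, $|u_x|\le C\sqrt{\theta d}$ gives $\|u\|_\infty\le C(1+\sqrt{\mathcal D})$. The equations

$$
(\partial_t\mp\varepsilon^{-1/2}\partial_y)(b\pm\sqrt\varepsilon E)=\mp\varepsilon^{-1/2}J
$$

then bound $E$ and $b$ in $L^\infty$. In particular, $J\in L^\infty_tL^2$.

An $L^2$ estimate for

$$
(\mu v_x/v-u+u_0)_t=R\theta_x/v-pv_x/v+vJb
$$

gives $v_x\in L^\infty_tL^2$, and so $p_x\in L^2_tL^2$. Multiplying the momentum equation by $u_{xx}$ gives $u_x\in L^\infty_tL^2\cap L^2_tH^1$. The maximum principle now bounds $\theta$ from above.

Let $q=\kappa\theta_x/v$. Then $c_v\theta_t-q_x\in L^2_tL^2$ and

$$
q_t=(\kappa\theta_t/v)_x+(\kappa/v)_v(u_x\theta_x-v_x\theta_t).
$$

Multiplication by $q$ gives $q\in L^\infty_tL^2\cap L^2_tH^1$. The differentiated Maxwell equations bound $(E_y,b_y)$ in $L^2$. Thus the solution is global.

Finally, $\eta=\eta(U|U_+)$ satisfies a balance law with source $-\theta_+d$ and flux $O(\eta+\sqrt{\eta d})$. Multiply it by $\min(\mathrm e^x,n)$, apply Gronwall's lemma, and let $n\to\infty$. ∎

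## 3. Proof of Theorem 1.1 (Viscous shock wave)

In this section a bar denotes the value on the profile at $\xi=x-X(t)$. The symbol $o(1)$ refers to $\delta\to0$. Unless stated otherwise, it and the constants are independent of the solution and of $T$, and uniform for $U_+\in\mathcal O$. Set

$$
\omega=|\ln\delta|^{-1/2},\qquad k=(1-2\omega)\delta/\nu,\qquad a=1+\mathrm e^{k\xi},\qquad \mathrm e^{k\xi_0}=\delta^{3/4}.
$$

By Lemma 2.2, $\delta^{-1}\bar w(\zeta/k)\to\bar{\mathsf u}(\zeta)$ in $C^1$, and

$$
|\bar z'|+|\bar z_5|\le C\delta^2\mathrm e^{-(1+\omega)k|\xi|},\qquad a|\bar z'|\le C\delta a'.\tag{3.1}
$$

We write $\eta$, without arguments, for $\eta(U|\bar U)/\bar\theta=-\tilde s-\bar z\cdot\tilde W$. Then $|\tilde W|\le C(\sqrt\eta+\eta)$. Define

$$
\Sigma=\int_0^t(d-\delta^3)_+d\tau,\qquad \eta^*=\eta+\omega\Sigma,\qquad I=\int_x^\infty\eta^*,
$$

$$
H=I-\frac{\bar z'}{a'}\cdot\int_x^\infty\tilde W+\delta^{5/4}\int_{\min(\xi,0)}^0\mathrm e^{\omega k\xi'/2}d\xi' .
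$$

Choose $x_0\ge0$ so that $|v_0-v_+|\le\delta$ for $x\ge x_0$. Let $\Gamma$ be smooth and concave, with $\Gamma(r)=r$ for $r\le\omega^2/2$ and $\Gamma$ constant for $r\ge\omega^2$. We saturate $H$ by means of its running maximum:

$$
H^*=\max\Big\{\omega^2(x_0+1-x)_+,\ \max_{\tau\le t}H(x,\tau)\Big\},\qquad \chi=\Gamma'(H^*),
$$

$$
\hat H=\Gamma(H^*)+\chi\,(H-H^*),\qquad \mathcal L=\int a'\hat H .
$$

**Proposition 3.1 (A priori estimate).** *Fix $K$, and let $\delta$ be small in terms of $K$. Suppose that $X$ is Lipschitz and nondecreasing, that $X(0)+\xi_0\ge x_0+1$, and that*

$$
\mathcal V:=\int_{\xi>\xi_0}a'\eta^*\le2K\delta^2\tag{3.2}
$$

*up to the time considered. Then there are functionals $\mathcal C,Y,\mathcal G$ such that*

$$
\frac d{dt}(\mathcal L+\mathcal C)\le\int_0^\infty d-\sigma(s^m-s_+)+(\dot X-\sigma)\Big(Y-\frac{\eta(U_+|U^m)}{\theta^m}\Big)+\delta^{-3/2}Y^2-c\,\mathcal G .\tag{3.3}
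$$

*They satisfy*

$$
|\mathcal L|+|\mathcal C|\le C,\qquad \delta\mathcal V\le C\mathcal G,\qquad Y\le-\tfrac34\mathcal V+C_1\delta^2,
$$

*with $C_1$ independent of $K$. The value $Y(t)$ is a locally Lipschitz function of $X|_{[0,t]}$ in the supremum norm.*

Theorem 1.1 follows from this proposition. The derivative of $\mathcal V$ with respect to the shift satisfies

$$
\partial_X\mathcal V\le-k\mathcal V+C\delta^2(\sqrt{\mathcal V}+\mathcal V).
$$

We can therefore fix $K$ so that $\mathcal V\ge K\delta^2$ implies $\partial_X\mathcal V\le-k\mathcal V/2$ and $Y\le-\mathcal V/2$. We also require $\int a'\eta(U_+|\bar U)/\bar\theta<K\delta^2$. By (1.9), $\mathcal V(0)<K\delta^2$ if $X(0)$ is large.

Define $X$ by Picard iteration from

$$
\dot X=(\sigma-\Lambda Y)_+,\qquad\Lambda\ge\delta^{-3/2}.
$$

By Lemma 2.5, the time derivative of $\mathcal V$ at fixed $X\ge X(0)$ is bounded by a function $f_T\in L^1(0,T)$. This function depends on the solution but not on $\Lambda$. Hence $\dot{\mathcal V}\le f_T-c\Lambda\delta^5$ whenever $\mathcal V\ge K\delta^2$.

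Choose $\Lambda$ so large that $\int_0^T(f_T-c\Lambda\delta^5)_+dt<K\delta^2$. Then (3.2) persists on $[0,T]$, and (1.10) follows from it. Since $Y\le C_1\delta^2$, we have $(\dot X-\sigma)Y\le-\delta^{-3/2}Y^2$. Integration of (3.3) now gives (1.11).

We prove Proposition 3.1 through four lemmas, all under its hypotheses. The first describes the region $\chi>0$.

**Lemma 3.1.** *The function $\chi$ is nondecreasing in $x$. It vanishes for $x\le x_0$ and equals $1$ for $\xi\ge\xi_0$. Where $\chi>0$, we have $I\le3\omega^2$ and $v=v_++o(1)$.*

*Proof.* By (3.2), $|\int_x^\infty\tilde W|\le C(1+I+\sqrt{|\xi|I})$. Also $|\bar z'/a'|\le C\delta\mathrm e^{-\omega k|\xi|}$. Hence

$$
|H-I|\le\tfrac12I+C\delta^{1/4}/\omega=\tfrac12I+o(\omega^2).\tag{3.4}
$$

For $\xi\ge\xi_0$, (3.2) gives $I\le C\delta^{1/4}$. Since $X$ is nondecreasing, the same particle satisfied $\xi\ge\xi_0$ at all earlier times. Thus $\chi=1$ there.

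If $\xi<0$ and $H\le\omega^2$, then $I\le3\omega^2$ and

$$
-H_x\ge\eta-C\delta\mathrm e^{\omega k\xi}(\sqrt\eta+\eta)-C\delta^2\mathrm e^{\omega k\xi}(1+\sqrt{|\xi|})+\delta^{5/4}\mathrm e^{\omega k\xi/2}\ge0 .
$$

Here we used $|\bar z''|\le C\delta|\bar w'|$, which follows by differentiating the reduced equation of Lemma 2.2. So the truncation of $H$ to $[\omega^2/2,\omega^2]$ is nonincreasing in $x$. The same holds for $H^*$, and $\chi$ is nondecreasing.

Now let $\chi(x,t)>0$, and put $\mathfrak d=\int_x^\infty(d-\delta^3)_+$. Then $\int_0^t\mathfrak d\,d\tau\le3\omega$. At all earlier times, $\eta(U|U_+)$ has integral $o(1)$ on each unit interval to the right of $x$.

We localize the representation of $v$, in the spirit of [9, 12]. As long as $v_+/2\le v\le2v_+$ on $[x,\infty)$, we have there

$$
|u-u_+|+|\theta-\theta_+|\le o(1)+C\sqrt{\mathfrak d}\le o(1)+C\omega^{-1/2}\mathfrak d .
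$$

For $x_1\ge x$, test the momentum equation on $[x_1,x_1+1]$ with $\psi(x')=x_1+1-x'$. With all integrals taken over this interval,

$$
\frac d{d\tau}\Big(\mu\ln v(x_1)-\mu\int\ln\frac v{v_+}+\int\psi(u-u_+)\Big)=p(x_1)-\int p-\int\psi vJb .
$$

Moving the terms in $\mathfrak d$ under the time derivative, we get

$$
\frac d{d\tau}\big(\mu\ln v(x_1)+o(1)\big)=\frac{R\theta_+}{v(x_1)}-p_++o(1).
$$

The right side drives $v$ toward $v_+$, and $v=v_++o(1)$ initially. So this remains true, which closes the continuity argument. ∎

We use two more parameters, $\varepsilon_0\to0$ and an integer $M\to\infty$. We let $\varepsilon_0$ tend to zero so slowly with $\delta$ that $C(\varepsilon_0)\omega\to0$ for the finitely many constants below. We then let $M$ grow so slowly that the errors of the form $C(M)o(1)$ still tend to zero.

Let $\Omega=\{|\tilde u|+|\tilde\theta|\ge\varepsilon_0\}$. Let $\Upsilon$ be a fixed smooth cutoff of $(\tilde u,\tilde\theta)/\varepsilon_0$, equal to $1$ off $\Omega$ and to $0$ where $|\tilde u|+|\tilde\theta|\ge2\varepsilon_0$. Set

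$$
\mathsf l=\Upsilon\,\tilde z\cdot\bar F_{\rm v},\qquad \mathsf q=\tilde N-\bar z\cdot\tilde F-\sigma\eta-\mathsf l,\qquad \mathsf r=\tilde d+\bar z'\cdot(\tilde F-\sigma\tilde W)+\bar z\cdot\tilde S+\mathsf l_x,
$$

$$
a^\chi=\chi+\int_{-\infty}^x\chi a',\qquad\mathcal M=\int a'(H^*-H)\,d\chi\ge0,\qquad \mathcal M^*=\mathcal M+\omega\int\chi a'\Sigma .
$$

Note that $0\le\chi a-a^\chi\le\delta^{3/4}\chi$.

**Lemma 3.2.** *We have*

$$
\dot{\mathcal L}=\int\chi d-\sigma(s^m-s_+)+(\dot X-\sigma)\Big(Y_1-\frac{\eta(U_+|U^m)}{\theta^m}\Big)+\mathcal B+\mathcal R,
$$

*where*

$$
\begin{aligned}
Y_1&=-\int\chi a'\eta^*-\mathcal M+\int a^\chi\bar z'\cdot\tilde W-\int(1-\chi)\bar z'\cdot(\bar W-W_+),\\
\mathcal B&=\int(\chi a'\mathsf q-a^\chi\mathsf r)-\sigma\mathcal M^*,\\
\mathcal R&=\int(1-\chi)\bar d+\int\Big(\bar z_5\int_x^\infty\tilde S_5-\mathsf l\Big)d\chi+\omega\int(a^\chi-\chi)(d-\delta^3)_+ .
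\end{aligned}
$$

*Proof.* Let $D_t=\partial_t+\dot X\partial_x$ and $\varpi=\dot X-\sigma$. Since $H^*_t(H^*-H)=0$ almost everywhere,

$$
D_t\hat H=\chi D_tH-\dot X\chi_x(H^*-H).
$$

Hence $\dot{\mathcal L}=\int\chi a'D_tH-\dot X\mathcal M$. Subtracting the profile equations from the balance laws gives

$$
\begin{aligned}
D_tI&=\mathsf q-\int_x^\infty\big(\mathsf r-\omega(d-\delta^3)_+\big)-\sigma\omega\Sigma+\varpi\Big(-\eta^*+\int_x^\infty\bar z'\cdot\tilde W\Big),\\
D_t\int_x^\infty\tilde W&=\tilde F-\sigma\tilde W+\int_x^\infty\tilde S-\varpi(W-W_+).
\end{aligned}
$$

Insert these, change the order of integration, and use the definition of $\mathsf r$. The constant terms are

$$
\int\bar d=\sigma(s^m-s_+),\qquad \int\bar z'\cdot(\bar W-W_+)=-\eta(U_+|U^m)/\theta^m .\qquad∎
$$

All pointwise statements in the rest of this section are made where $\chi>0$. The principal component of the perturbation is $w=\Upsilon\,\ell(\tilde Z)$. Fix a small $\varepsilon_1>0$, independent of $\delta$. Off $\Omega$, put

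$$
d_1=|\tilde Z_x|^2+\tilde z_5^2,\qquad n=\begin{cases}|\tilde z-wr-\tilde z_5\mathbf e_5|&\text{if }|\tilde U|\le\varepsilon_1,\\ |\tilde U|&\text{otherwise.}\end{cases}
$$

There $\eta$ is comparable to $w^2+n^2+\tilde z_5^2$. On $\Omega$, put $d_1=1+d$ and $n=0$. Define

$$
\mathcal G=\int\chi\big(ad_1+a'n^2+\delta a'w^2\big)+\mathcal M^*,\qquad \mathsf j=\tilde z_5\mathbf 1_{\Omega^c}+\frac{c_1a'}{2c_2a}\,w .
$$

We have $w_x^2\le Cd_1$, and $\chi$ is nondecreasing. Sobolev's inequality on intervals of length $1/k$, followed by integration to the left, therefore gives

$$
\chi aw^2\le C(1+k|\xi|)\,\mathcal G/\delta .\tag{3.5}
$$

**Lemma 3.3.** *We have $\delta\int\chi a'\eta^*\le C\mathcal G$ and*

$$
\mathcal B+\mathcal R\le-\mathcal P-c_2\int\chi a\,\mathsf j^2+\int_{\xi>\xi_0}\Big(\frac{a'\bar w-a\bar w'}2w^2+\frac{a'w^3}3+o(1)a'|w|^3\Big)+o(\mathcal G),
$$

*where*

$$
\mathcal P=\int_{\Omega^c}\chi a\,\mathbb D_+\Big[\tilde Z_x+\frac{a'}{2a}\tilde Z\Big]+\int\chi\Big(\frac{\delta a'}2-\frac{\nu a'^2}{4a}\Big)w^2+c\Big(\int\chi a'n^2+\int_\Omega\chi ad_1+\mathcal M^*\Big).
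$$

*Proof. Step 1: the set $\Omega$.* Let $\Psi=1+\tilde u^2+\theta^{\beta+1}$. For $x\in\Omega$, let $x'>x$ be the first point where $|\tilde u|+|\tilde\theta|=\varepsilon_0/2$. On $(x,x')$ we have $1+\theta\le C(\varepsilon_0)\eta$, so that $\int_x^{x'}(1+\theta)\le C(\varepsilon_0)\omega^2$.

Also $|u_x|+|(\theta^{(\beta+1)/2})_x|\le C\sqrt{\theta d}$ and $d\le C(d_1+\delta^4)$. Cauchy's inequality gives $\Psi(x)\le C(\varepsilon_0)\int_x^\infty d_1$. Since $\chi a$ is nondecreasing and $I\le3\omega^2$,

$$
\int_{\Omega\cap(x,\infty)}\Psi(1+\eta)\le C(\varepsilon_0)\omega^2\int_x^\infty d_1,\qquad\int_\Omega\chi a\Psi(1+\eta)\le C(\varepsilon_0)\omega^2\mathcal G .\tag{3.6}
$$

This proves the first assertion of the lemma.

The explicit formulas for the fluxes and (1.3) give, on $\Omega$,

$$
|\mathsf q|\le C(\varepsilon_0)(\Psi\eta+d),\qquad |\mathsf r-d|\le C(\varepsilon_0)\delta^2(\Psi\eta+d).
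$$

Since $a'\le ka$, the set $\Omega$ contributes at most $-\int_\Omega\chi ad_1+o(\mathcal G)$ to $\mathcal B$. By (3.6), the terms in $w$ in the statement contribute $o(\mathcal G)$ on $\Omega$.

*Step 2: the complement of $\Omega$.* Use $d=-z_x\cdot F_{\rm v}-z\cdot S$ and the profile equation. Off $\Omega$, they give

$$
\mathsf q=\mathsf q_0+\tilde z\cdot\tilde F_{\rm v},\qquad \mathsf r=\mathsf r_0-\tilde z_x\cdot\tilde F_{\rm v}-\tilde z\cdot\tilde S,
$$

where

$$
\mathsf q_0=\frac{\tilde P\tilde u-\tilde J\tilde h}{\bar\theta}-\sigma\eta=\tilde z\cdot\nabla\varphi(z)-\tilde\varphi,\qquad \mathsf r_0=\bar z'\cdot\tilde g-\tilde z\cdot\bar g' .
$$

We claim that

$$
\begin{aligned}
\mathsf q_0&\le\tfrac12(\bar w-\delta)w^2+\tfrac13w^3-c_1w\tilde z_5-cn^2+C(\tilde z_5^2+\delta^2w^2+w^4),\\
|\mathsf r_0-\tfrac12\bar w'w^2|&\le C|\bar z'|\big(o(1)w^2+|w|(n+|\tilde z_5|)+n^2+\tilde z_5^2\big).
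\end{aligned}\tag{3.7}
$$

For $|\tilde U|\le\varepsilon_1$, Taylor's formula gives

$$
\mathsf q_0=\tfrac12\varphi''(\bar z)[\tilde z]+\tfrac13\varphi'''(\tilde z,\tilde z,\tilde z)+O(|\tilde z|^4),\qquad \mathsf r_0=\tfrac12\varphi'''(\bar z',\tilde z,\tilde z)+O(|\bar z'||\tilde z|^3).
$$

Here $\varphi''(\bar z)=\varphi_+''+O(\delta)$ and $\varphi''(\bar z)[r]=\bar w-\delta+O(\delta^2)$. The vector $\tilde z-wr-\tilde z_5\mathbf e_5$ lies in a fixed subspace on which $\varphi_+''$ is negative definite. Young's inequality then gives (3.7).

For $|\tilde U|>\varepsilon_1$, we have $|w|+|\tilde u|=o(1)$. We also have $|\tilde P|+|\tilde g|+|\tilde z|\le Cn^2$ and $|\tilde h|\le Cn$. Hence $\mathsf q_0\le-cn^2+C\tilde z_5^2$, and (3.7) again holds.

Up to errors $O(\delta(a'/a)\sqrt\eta)$, we have

$$
\tilde F_{\rm v}=-(\mathbb D_++o(1))\tilde Z_x,\qquad \tilde S_5=-(c_2+o(1))\tilde z_5 .
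$$

Also $\tilde Z=wr_Z+O(n)$. Now complete the squares in $\tilde Z_x$ and $\tilde z_5$. The two remainders add up to $\nu a'^2w^2/(4a)$, modulo terms of integral $o(\mathcal G)$. This gives the asserted bound for $\mathcal B$, but with the last integral taken over all of $\mathbb R$ with weight $\chi$.

By (3.5), the quadratic part of that integral over $\xi<\xi_0$ is $o(\mathcal G)$. Since $\int_{\chi>0}w^2\le C$, the cubic part is at most

$$
C\mathcal G\int_{\xi<\xi_0,\ \chi>0}(1+k|\xi|)\mathrm e^{k\xi}|w|\le C\delta^{1/4}|\ln\delta|\,\mathcal G .
$$

*Step 3: the remainder.* On the support of $d\chi$ we have $H^*\ge\omega^2/2$. So (3.4) gives

$$
\omega^2\int a'\,d\chi\le C\mathcal M+C\int a'I\,d\chi\le C\mathcal M+C\int\chi a'\eta^*\le C\mathcal G/\delta .
$$

On the same set, $\mathrm e^{\omega k\xi}\le\mathrm e^{-3/(4\omega)}=o(\omega^2)$. Therefore

$$
\delta^2\int\mathrm e^{(1+\omega)k\xi}\,d\chi=o(\mathcal G).\tag{3.8}
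$$

By (3.1), this controls $\int(1-\chi)\bar d$ and $\int|\mathsf l|\,d\chi$. For $\xi\le\xi_0$, Cauchy's inequality and (3.6) give

$$
\Big|\bar z_5\int_x^\infty\tilde S_5\Big|\le\delta^{1/2}\int_x^\infty ad_1+C\delta^2\mathrm e^{(1+\omega)k\xi}.
$$

The integral of this against $d\chi$ is $o(\mathcal G)$. Finally, $(d-\delta^3)_+\le Cd_1$. Thus $\mathcal R=o(\mathcal G)$. ∎

Ohmic dissipation controls $J$, but not a derivative of $w$. To recover the resistive part of $\nu$, we add a finite-rank compensating functional, in the spirit of [18].

Fix an orthonormal basis $\psi_i^0\in C_c^\infty$ of $L^2((1+\mathrm e^\zeta)d\zeta)$, and put $\psi_i=\sqrt k\,\psi_i^0(k\xi)$. For $i\le M$, these functions are supported where $\chi=1$. Define

$$
g_i=\frac{c_1}{c_2r_v}\int a\psi_i\Big(\tilde v_x+\frac{a'}{2a}\tilde v\Big),\qquad D_i=\int a\psi_i\tilde D,\qquad \mathcal C=-2\sum_{i\le M}g_iD_i .
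$$

**Lemma 3.4.** *We have $\dot{\mathcal C}=\mathcal C_1+(\dot X-\sigma)Y_2$, where $|Y_2|\le C(M)\delta^2\sqrt{\mathcal V}$ and*

$$
\mathcal C_1-c_2\int\chi a\,\mathsf j^2=-c_2\sum_{i\le M}g_i^2-c_2\int\chi a\Big(\mathsf j-\sum_{i\le M}g_i\psi_i\Big)^2+o(\mathcal G).\tag{3.9}
$$

*Proof.* Here $\|\cdot\|$ is the $L^2$ norm on the supports of the $\psi_i$, and constants may depend on $M$. We have $\|(\tilde v,\tilde D)\|^2\le C\mathcal V/\delta$. Hence

$$
|g_i|\le C\sqrt{\delta\mathcal V},\qquad |D_i|\le C\sqrt{\mathcal V/\delta},\qquad |\partial_Xg_i|\le C\delta^{5/2},\qquad |\partial_XD_i|\le C\delta^{3/2}.
$$

This bounds $\mathcal C$ and $Y_2=\partial_X\mathcal C$.

For $\dot X=\sigma$, the relevant equations are

$$
D_t\tilde v=(\tilde u+\sigma\tilde v)_x,\qquad D_t\tilde D=(\tilde h+\sigma\tilde D)_x+\tilde S_5 .
$$

The relation $\varphi_+''r=-c_1\mathbf e_5$, the definition of $\mathcal G$ and (3.6) give

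$$
\|\tilde v-r_vw\|+\|\tilde u+\sigma\tilde v\|+\|\tilde h+\sigma\tilde D-c_1w\|=o(\sqrt{\mathcal G}/\delta),\qquad\|\tilde S_5+c_2\tilde z_5\mathbf 1_{\Omega^c}\|=o(\sqrt{\mathcal G}).
$$

It follows that $\dot g_iD_i=o(\mathcal G)$ and

$$
\dot D_i=c_2\Big(g_i-\int a\psi_i\,\mathsf j\Big)+o(\sqrt{\mathcal G}).
$$

Expanding the square gives (3.9). ∎

*Proof of Proposition 3.1.* Put $Y=Y_1+Y_2$. The bound on $\mathcal L$ follows from (3.2) and (3.4). The upper bound on $Y$ follows from (3.1) and Cauchy's inequality. Its Lipschitz dependence on $X$ is seen by writing $\mathcal M=\int a'(\chi H_x+k\hat H)$.

It remains to prove that

$$
\mathcal T:=\mathcal B+\mathcal R+\mathcal C_1\le\delta^{-3/2}Y^2-c\,\mathcal G .\tag{3.10}
$$

Let $\mathcal P^*$ be the sum of $\mathcal P$ and the two nonnegative terms subtracted on the right of (3.9). Since $\nu a'\le\delta a$, we have $\mathcal P^*\ge c\mathcal G$.

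Write $\mathcal G=\delta^3\varrho^2$ and $w=\delta\mathsf w(k\xi)$. On $\zeta>k\xi_0$, (3.2) and (3.5) give

$$
\int(a\mathsf w_\zeta^2+\mathrm e^\zeta\mathsf w^2)d\zeta\le C\varrho^2,\qquad a\mathsf w^2\le C(1+|\zeta|)\varrho^2,\qquad\int\mathrm e^\zeta\mathsf w^2d\zeta\le C .\tag{3.11}
$$

By Hölder's inequality, $\int\mathrm e^\zeta|\mathsf w|^3d\zeta\le C\min(\varrho^3,\varrho^{5/3})$. Lemmas 3.3 and 3.4 therefore yield

$$
\mathcal T\le-\mathcal P^*+\delta^3\int_{\zeta>k\xi_0}\mathrm e^\zeta\big(\bar{\mathsf u}\mathsf w^2+\tfrac13\mathsf w^3\big)d\zeta+o(\mathcal G)\le C\mathcal G .\tag{3.12}
$$

Suppose (3.10) fails. Then there is a sequence with $\delta\to0$, $\varrho>0$ and $\mathcal T-\delta^{-3/2}Y^2\ge-o(\mathcal G)$. In particular, $Y=o(\delta^2\varrho)$. We show that along a subsequence the integral in (3.12) is $o(\varrho^2)$. This contradicts $\mathcal P^*\ge c\mathcal G$.

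If $\varrho\to\infty$, the claim follows from the bounds just stated. Otherwise, we may assume that $\varrho\to\varrho_*\ge0$ and that $\mathsf w/\varrho\to\hat{\mathsf w}$ weakly and locally uniformly. We may also assume that

$$
\varrho^{-2}\int\mathrm e^\zeta\mathsf w^2d\zeta\to\int\mathrm e^\zeta\hat{\mathsf w}^2d\zeta+\mathfrak m,\qquad\mathfrak m\ge0 .
$$

By (3.11), the integral in (3.12), divided by $\varrho^2$, passes to the limit by dominated convergence.

Since $\int\chi a'n^2\le\mathcal G$, the function $\Upsilon\tilde Z/(\delta\varrho)$ converges weakly in $H^1_{\rm loc}(d\zeta)$ to $\hat{\mathsf w}r_Z$. The $\zeta$-measure of $\Omega$ tends to zero. Each $g_i/(\delta\varrho\sqrt k)$ converges to the corresponding Fourier coefficient of $\frac{c_1}{c_2}(\hat{\mathsf w}_\zeta+\frac{\mathrm e^\zeta}{2a}\hat{\mathsf w})$. Lower semicontinuity, Parseval's identity and $\nu k/\delta\to1$ give

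$$
\begin{aligned}
\liminf\frac{\mathcal P^*}{\mathcal G}&\ge\int\Big[a\Big(\hat{\mathsf w}_\zeta+\frac{\mathrm e^\zeta}{2a}\hat{\mathsf w}\Big)^2+\Big(\frac{\mathrm e^\zeta}2-\frac{\mathrm e^{2\zeta}}{4a}\Big)\hat{\mathsf w}^2\Big]d\zeta+\frac{\mathfrak m}4\\
&=\int a\hat{\mathsf w}_\zeta^2\,d\zeta+\frac{\mathfrak m}4 .
\end{aligned}
$$

In $Y$, the contributions of $n$, $\tilde z_5$, $\Omega$, $\mathcal M^*$, $Y_2$ and $\{\xi<\xi_0\}$ are $o(\delta^2\varrho)$, by (3.5), (3.6) and (3.8). Since $a\bar{\mathsf u}_\zeta=-\mathrm e^\zeta\bar{\mathsf u}$, the limit of $Y/(c_0\delta^2\varrho)$ gives

$$
\int\mathrm e^\zeta\Big(\bar{\mathsf u}\hat{\mathsf w}+\frac{\varrho_*}2\hat{\mathsf w}^2\Big)d\zeta+\frac{\varrho_*\mathfrak m}2=0 .
$$

The limit of (3.12) gives

$$
\int\Big(\mathrm e^\zeta\bar{\mathsf u}\hat{\mathsf w}^2+\frac{\varrho_*}3\mathrm e^\zeta\hat{\mathsf w}^3-a\hat{\mathsf w}_\zeta^2\Big)d\zeta\ge\frac{\mathfrak m}4 .
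$$

If $\varrho_*=0$, Lemma 2.3(ii) gives $\hat{\mathsf w}=0$. If $\varrho_*>0$, the two relations say that $\mathcal B_0(\varrho_*\hat{\mathsf w})\ge\frac12Y_0(\varrho_*\hat{\mathsf w})\ge0$. Lemma 2.3(i) again gives $\hat{\mathsf w}=0$. This proves the claim, and with it Proposition 3.1 and Theorem 1.1. ∎

## 4. Proof of Theorem 1.2 (Composite wave)

Global existence is Lemma 2.5. From now on, constants may depend on the data. Let $T$ be large, let $0\le t\le T$, and put

$$
\tau=T^{1-1/(6\beta+6)}\ge T^{17/18}.
$$

For $j=\pm$, we call the particles with $jx>0$ *gas $j$*. On gas $j$ define

$$
\mathcal N=\int_0^tN\,dt',\qquad \alpha=\int_0^x(B_0-B_j)\,dx'+\int_0^tJ\,dt' .
$$

By (1.2) and (1.5),

$$
s=s_0+\mathcal N_x+\int_0^td\,dt',\qquad\alpha_y=b-B_j\rho,\qquad\alpha_t=E+B_j\rho u ,\tag{4.1}
$$

where the derivatives of $\alpha$ are Eulerian. The next lemma is the frozen-in law.

**Lemma 4.1.** *For each $L$,*

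$$
\int_0^T\!\!\int_{|y|\le LT}|u_y|\,dy\,dt\le CT^{5/3},\qquad\int_{|x|\le LT}\sup_{t\le T}|\alpha|\le CT^{11/6},\qquad\sup_{|x|\le LT,\ t\le T}|\mathcal N|\le C\tau .
$$

*Proof.* By (2.3), $\int_0^T\|\theta\|_\infty dt\le CT^{4/3}$. Cauchy's inequality then gives

$$
\int_0^T\!\!\int_{|y|\le LT}(|u_y|+|Jb|)\,dy\,dt\le CT^{5/3}.
$$

Let $\psi(r)$ be the truncation of $r/T$ to $[-L,L]$. By Lemma 2.4, $\Xi=\psi(x)-\psi(y)$ is supported in $|y|\le CT$. The momentum equation gives

$$
\frac d{dt}\int\rho u\,\Xi\,dy=\int\psi'(x)\big(p-\mu(\ln v)_t\big)\,dx-\int\big[\psi'(y)(\rho u^2+p-\mu u_y)+Jb\,\Xi\big]dy .
$$

Hence $\int_0^T\!\int_{|x|\le LT}p\le CT^{8/3}$. Since $|J|\le C\sqrt{pd}$, we get $\int_0^T\!\int_{|x|\le LT}|J|\le CT^{11/6}$. The initial value of $\alpha$ is $O(\sqrt{|x|})$, so the second estimate follows.

Next, $|N|^2\le C(1+\theta^\beta)d$. By (2.3),

$$
\int_{|x|\le(L+1)T}|\mathcal N|\le CT^{2-1/(2\beta+2)}=C\tau^3/T .
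$$

Also $\mathcal N_x\le(s-s_0)_+$, and the square of the right side has integral $O(T)$ on this interval. Hence $\mathcal N(x')-\mathcal N(x)\le C\sqrt{T(x'-x)}$ for $x<x'$.

Suppose that $|\mathcal N|\ge A$ at a point of $|x|\le LT$, with $A\le T$. Then $|\mathcal N|\ge A/2$ on an adjacent interval of length $cA^2/T$. This forces $A\le C\tau$. ∎

We now construct the comparison states. If the $j$-wave is a rarefaction, let $\bar U_j(\lambda)$ be its fan, extended by constants to all $\lambda\in\mathbb R$. Otherwise let $\bar U_j\equiv U^m_j$. We count an absent wave as a rarefaction. On $\bar U_j$, the entropy has a constant value $\bar s_j$, and $B=B_j$.

All functions of $\lambda$ are evaluated at $\lambda=y/(t+\tau)$. Put

$$
\bar u=\bar u_-+\bar u_+-u^m,\qquad\bar P=\bar P_-+\bar P_+-P^m,\qquad V_j=\int_{u^m}^\lambda(\lambda'-\bar u)\,\bar u_{-j}'\,d\lambda'\ge0 .
$$

Let $U_j^\sharp$ be the state with $(v,\theta,h)=(\bar v_j,\bar\theta_j,\bar h_j)$, $u=\bar u$ and $J=0$. It equals $\bar U_j$ except in and beyond the opposite fan. There, Lemma 2.1 gives

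$$
P_j^\sharp=p_j^m+\frac{(h_j^m)^2}{2(1-\varepsilon\bar u^2)}\le P^m\max\Big\{1,\frac{1-\varepsilon(u^m)^2}{1-\varepsilon\bar u^2}\Big\}\le\bar P .\tag{4.2}
$$

If the $j$-wave is a shock, let $\sigma_j>0$ be its absolute speed, and let $X_j$ be given by Theorem 1.1. For $j=-$ we use the symmetry $(x,u,E)\mapsto(-x,-u,-E)$. Put $\eta_j=\eta(U_j|U_j^m)$, and let $\mathcal G_j(t)$ be the double integral on the right of (1.11). By (1.11) and (2.3), $X_j\le CT$. For a rarefaction, put $X_j=\infty$ and $\eta_j=\mathcal G_j=0$.

Finally, let $\hat U=U_j^\sharp$ for $0<jx<X_j$, and $\hat U=U_j$ for $jx>X_j$.

**Lemma 4.2.** *For $0\le t\le T$,*

$$
\int\eta(U|\hat U)+\mathcal G_-(t)+\mathcal G_+(t)\le C\tau\ln T .
$$

*Proof. Step 1: truncation of $\alpha$.* Choose $L$ so that the fans stay in $|x|\le LT$. By Lemma 4.1, there are points $x_j$ with $LT\le jx_j\le2LT$ and $\sup_t|\alpha(x_j,t)|<\tau$.

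For $x_-<x<x_+$, let $\check\alpha$ be the truncation of $\alpha$ at the levels $\pm\min(|x|,\tau)$. Elsewhere let $\check\alpha=\alpha$. Then $\check\alpha$ is continuous and vanishes at $x=0$. At each time, the set $\mathcal Z=\{\check\alpha\ne\alpha\}$ has mass at most $2\tau+CT^{11/6}/\tau\le C\tau$. On $\mathcal Z$ we have $|\check\alpha_y|\le\rho$ and $|\check\alpha_t|\le\rho|u|$.

*Step 2: the functional.* Put

$$
\mathfrak f_j=\rho\mathcal E-\bar u\rho m+\bar P+\rho\big(\tfrac12\bar u^2-\gamma c_v\bar\theta_j-B_j\bar h_j+V_j\big).
$$

Let $\Theta_j$ and $h_j^\infty$ be the values of $\bar\theta_j$ and $\bar h_j$ at $\lambda=j\infty$. Define

$$
\mathcal F=\sum_j\int_{jx>0}\Big(\mathfrak f_j-\Theta_j\rho(s-\bar s_j)-h_j^\infty\check\alpha_y-\eta_j\rho\,\mathbf 1_{jx>X_j}\Big)dy,\qquad\mathcal S_j=\int_0^t\!\!\int_{jx>0}d .
$$

The integral converges, by (1.10) on the side of a shock. Moreover, $\mathcal F(0)\le C\tau$.

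We claim that

$$
\mathcal F+\sum_{\text{rarefactions}}\Theta_j\mathcal S_j\ge c\int\eta(U|\hat U)-C\tau .\tag{4.3}
$$

On the side of a rarefaction, (4.1) and Lemma 4.1 give

$$
\int_{jx>0}(\bar\theta_j-\Theta_j)(s-\bar s_j)+\Theta_j\mathcal S_j\ge\int_{jx>0}(\bar\theta_j-\Theta_j)(s_0-\bar s_j+\mathcal N_x)\ge-C\tau .
$$

Similarly, $\int_{jx>0}(\bar h_j-h_j^\infty)\check\alpha_y\,dy=O(\tau)$. We may therefore replace $\Theta_j,h_j^\infty$ by $\bar\theta_j,\bar h_j$ in the integrand. By (1.8) and (4.2),

$$
\mathfrak f_j-\bar\theta_j\rho(s-\bar s_j)-\bar h_j\alpha_y=\rho\eta(U|U_j^\sharp)+\rho V_j+\bar P-P_j^\sharp\ge\rho\eta(U|U_j^\sharp).
$$

On $\mathcal Z$, the same expression with $\check\alpha$ in place of $\alpha$ equals

$$
\rho\eta(U|U^\flat)+\bar P-\bar p_j+O(\rho),
$$

where $U^\flat$ is $U_j^\sharp$ with its field set to zero. This is at least $c\rho\eta(U|U_j^\sharp)-C\rho$.

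It remains to consider the gas ahead of a shock, say $x>X_+$. There, (1.10) gives

$$
y=v_+x+u_+t+O(1).\tag{4.4}
$$

For small $\delta_0$ we have $u_+>\lambda_-(U_-^m)$. Hence $U_+^\sharp=U_+^m$ in this region, apart from a mass $O(\tau)$. Since $\eta(U|U_+^m)-\eta_+\ge-C\eta(U|U_+)^{1/2}$, the region contributes at least $-C\tau$. This proves (4.3).

*Step 3: the evolution.* The time derivative of $\mathcal F$ contains the term $-\int\bar u_y(\Pi-\mu u_y)\,dy$. On gas $j$, the function $\Pi$ is defined inside the fans by

$$
\bar u_y\Pi=\bar u_y\big[\rho(u-\lambda)(u-\bar u)+p+Q_\lambda(E,b)\big]+\rho(u-\lambda)\,\partial_y\big(\gamma c_v\bar\theta_j+B_j\bar h_j-V_j\big).
$$

Inside a fan, let bars denote the state of that fan. Put $\mathsf c=\lambda-\bar u$ and

$$
\bar\Pi=-(\gamma-1)\bar p-Q_\lambda(\bar E,\bar b)<0 .
$$

For gas lying in the opposite fan, the choice of $V_j$ gives

$$
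\Pi=\rho(u-\lambda)^2+p+Q_\lambda(E,b)\ge0>\bar\Pi .
$$

For gas in its own fan, (2.1) gives $d(\gamma c_v\bar\theta+B_j\bar h)=\mathsf c(1+\varepsilon\bar v\bar b^2)\,d\bar u$. Hence

$$
\Pi=\rho(\tilde u-\mathsf c)\big(\tilde u+\mathsf c+\varepsilon\bar v\bar b^2\mathsf c\big)+p+Q_\lambda(E,b).
$$

We bound $p$ and $Q_\lambda$ from below by their tangents:

$$
\begin{aligned}
p&\ge(\gamma-1)\bar\theta\rho(s-\bar s_j)+\gamma\bar p\bar v\rho-(\gamma-1)\bar p,\\
Q_\lambda(E,b)&\ge\varepsilon\mathsf c\bar bE+\bar b(1-\varepsilon\lambda\bar u)b-Q_\lambda(\bar E,\bar b).
\end{aligned}
$$

Now express $E$ and $b$ by (4.1). The terms in $\rho\tilde u$ cancel, and the terms in $\rho$ cancel by (2.1). We obtain

$$
\Pi-\bar\Pi\ge(\gamma-1)\bar\theta\rho(s-\bar s_j)+\varepsilon\mathsf c\bar b\,\check\alpha_t+\bar b(1-\varepsilon\lambda\bar u)\check\alpha_y-C\rho\mathbf 1_{\mathcal Z}.\tag{4.5}
$$

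On $\mathcal Z$ we have used $Q_\lambda\ge0$ instead, and absorbed the terms $O(\rho|\tilde u|)$ into $\rho\tilde u^2+C\rho$.

Multiply (4.5) by $\bar u_y\ge0$. The resulting coefficients have size and spatial variation $O(1/(t+\tau))$, and space-time variation $O(\ln T)$. Use (4.1), and integrate the derivatives of $\mathcal N$ and $\check\alpha$ by parts. This gives

$$
\int_0^t\!\!\int\bar u_y(\Pi-\bar\Pi)\,dy\,dt'\ge-C\tau\ln T .\tag{4.6}
$$

The full balance is

$$
\begin{aligned}
\dot{\mathcal F}={}&-\int\bar u_y(\Pi-\bar\Pi-\mu u_y)\,dy+(\Theta_+-\Theta_-)N(0,t)-\sum_j\Theta_j\dot{\mathcal S}_j\\
&+\sum_{\text{shocks}}\Big(\Theta_j\sigma_j(s_j^m-s_j)+\eta_j(\dot X_j-\sigma_j)\Big).
\end{aligned}\tag{4.7}
$$

Indeed, the conservation laws give (4.7) up to an additive constant. This constant comes from the fluxes at infinity, from $\int\bar P_t\,dy$ and from $\int\bar u_y\bar\Pi\,dy$, so it depends only on $U^R$.

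The same computation applies to the weak solution $U^R(y/(t+\tau))$. For it, $\mathcal F=0$, $\Pi=\bar\Pi$ and $\dot X_j=\sigma_j$, and each shock produces entropy at the rate $\sigma_j(s_j^m-s_j)$. Hence the constant is zero.

Now integrate (4.7). By Lemma 4.1, the viscous term is $O(T^{5/3}/\tau)=O(\tau)$, and $\mathcal N(0,t)=O(\tau)$. On the side of a shock, $\Theta_j=\theta_j^m$, so (1.11) applies. Together with (4.3) and (4.6), this proves the lemma. ∎

*Completion of the proof of Theorem 1.2.* Estimate (1.13) is contained in Lemma 4.2. To obtain (1.12), we must locate the discontinuities of $\hat U$.

Put $\tau_1=(T\tau\ln T)^{1/2}$. On any region of size $O(T)$, Lemma 4.2 gives

$$
\int\big(|\rho-\hat\rho|+|\rho u-\hat\rho\hat u|\big)dy+\int\big(|v-\hat v|+|m-\hat m|\big)dx\le C\tau_1 .\tag{4.8}
$$

Let $\Delta=y(0,t)-u^mt$ be the displacement of the interface between the two gases. If the $j$-wave is a shock, integrate $y_x=v$ from $0$ to $jX_j$. By (4.4) and the jump relation for $v$,

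$$
(v_j-v_j^m)(X_j-\sigma_jt)=j\Delta+O(\tau_1).\tag{4.9}
$$

We show that $\Delta=O(\tau_1)$.

Suppose first that one wave, say the left one, is a rarefaction. Average $x_t=-\rho u$ over an interval of length $T$ to the left of all waves and of the interface. At some point of that interval, $x(y,t)$ then differs by $O(\tau_1)$ from the mass coordinate of $U^R$. Integrate $x_y=\rho$ from this point to the interface, and use (4.8). Since $\bar\rho_-$ is bounded below, we get $\Delta=O(\tau_1)$.

Suppose next that both waves are shocks. Conservation of $m$ gives

$$
\sum_j(m_j^m-m_j)(X_j-\sigma_jt)=O(\tau_1).
$$

Insert (4.9). By the jump relations, the coefficient of $\Delta$ is $\sum_jj\,[P]_j/[u]_j$, where brackets denote the jumps across the shocks. For weak shocks, this is close to $\sum_j|G(U_j)|>0$, with $G$ as in Lemma 2.1. Again $\Delta=O(\tau_1)$.

Thus the contact and the shocks of $\hat U$ lie within $O(\tau_1)$ of those of $U^R(y/t)$. Replacing $t+\tau$ by $t$ in the fans costs $O(\tau)$ in $L^1$. Hence $\int|\hat U-U^R|\,dy\le C\tau_1$.

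Finally, we have

$$
\eta(U|U^R)\le C\eta(U|\hat U)+C|\hat U-U^R|^2,\qquad \rho\le C\big(1+\rho\eta(U|\hat U)\big).
$$

Taking $t=T$, we conclude that

$$
\int\rho\,\eta\big(U(y,T)\,|\,U^R(y/T)\big)\,dy\le C\tau_1\le CT^{1-\varkappa}.
$$

This proves (1.12) for large times. On bounded time intervals it follows from Lemma 2.5. ∎
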